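\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Cocircuit Graphs in High Dimensions:\\ Subquadratic Bounds for Smoothed Diameters and Typical Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices and edges of an arrangement of $n$ great subspheres of the $d$-dimensional sphere form its cocircuit graph. The diameter of this graph is conjectured to be linear in $n$, but the known upper bounds are quadratic when $d$ is proportional to $n$. We go below the quadratic bound in two settings. First, after a Gaussian perturbation of size $\tau$ of an arbitrary arrangement, the diameter is $O(n\sqrt d\,\log d\,\log(n/\tau))$ with high probability. This covers all pairs of vertices and depends only logarithmically on $\tau$. It follows from a deterministic inequality, which is proved by means of logarithmic energies along the lines of the arrangement. Second, in every uniform oriented matroid the distance between two random vertices is $O(n\sqrt d)$, with a sub-Gaussian tail. In proportional dimension the exponent in this second bound is optimal among routings with polynomial load. The worst-case problem remains open.
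\end{abstract}

\noindent\textbf{Keywords:} cocircuit graph, diameter, high dimensions, hyperplane arrangement, logarithmic energy, oriented matroid, random conical tessellation, smoothed analysis.

\section{Introduction}

Vectors $a_1,\ldots,a_n\in\RR^{d+1}$ are in general position if any $d+1$ of them are linearly independent. The hyperplanes orthogonal to them then cut the unit sphere into simple spherical polytopes. The vertices and edges of these polytopes form the \textit{cocircuit graph} $G$ of the arrangement. Equivalently, $G$ records which facets of the zonotope $\sum_i[-a_i,a_i]$ are adjacent. The same graph is defined for arrangements of pseudospheres, that is, for oriented matroids. In this paper we study distances in $G$ when both $n$ and $d$ are large. Throughout, we put
$$
m:=n-d+1\qquad\text{and}\qquad\kappa:=\min\{d,n-d\}.
$$

A step in $G$ is a pivot: one equation is released, and one moves along the resulting line up to the next hyperplane. The graph of every cell is a subgraph of $G$. Bounding the diameter of $G$ is therefore a counterpart of the Hirsch problem in which paths may leave the feasible region. Opposite vertices are at distance $m$, and it is a long-standing conjecture that the diameter is always linear in $n$; see Finschi~\cite{Finschi} and the survey of Adler, De Loera, Klee and Zhang~\cite{ADKZ}, where a sharper form is also stated. It is shown in~\cite{ADKZ} that the problem reduces to uniform oriented matroids, which correspond to general position. Linear bounds are known for small rank and small corank~\cite{ADKZ,BFF}. In general, one can exchange the at most $\kappa$ hyperplanes in which two vertices differ one at a time, spending up to $m/2$ steps on each. Finschi's bound and its improvement in~\cite{ADKZ} refine this count, but both are of order
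$$
m\kappa,
$$
which is $n^2$ if $d/n\to\delta\in(0,1)$. We are not aware of an earlier subquadratic bound in this regime, even for independent Gaussian vectors.

We do not prove the linear bound, and we do not improve the order $m\kappa$ in the worst case. What we prove is that the factor $\kappa$ can be replaced by $\sqrt\kappa$, up to logarithms, in each of the following two settings.
\begin{itemize}
\item[(i)] \textit{All pairs of vertices, after a small perturbation.} Let $a_i=z_i+\tau g_i$, where $z_1,\ldots,z_n$ are arbitrary vectors of norm at most $1$, the $g_i$ are independent standard Gaussian vectors and $0<\tau\le1$. With probability at least $1-n^{-\kappa}$,
$$
\diam G\le 336\,m\sqrt\kappa\,\log_2\kappa\,\log\frac n\tau,
$$
see Corollary~\ref{cor:smoothed}. If $d/n\to\delta\in(0,1)$, this is $n^{3/2+o(1)}$ for polynomially small $\tau$. It remains $o(n^2)$ for $\tau=\exp(-o(\sqrt n/\log n))$.
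\item[(ii)] \textit{Typical pairs of vertices, without perturbation.} In every uniform oriented matroid, realizable or not, two independent uniform vertices $v,v'$ satisfy
$$
\bE\dist(v,v')\le6m\sqrt\kappa.
$$
Moreover, the proportion of pairs at distance of order $m\kappa$ is exponentially small in $\kappa$, see Theorem~\ref{thm:typical}.
\end{itemize}
The first bound is deduced from a deterministic one, Theorem~\ref{thm:det}, which involves an averaged measure of how close vertices come to hyperplanes. Gaussianity is not essential: Theorem~\ref{thm:random} only asks for independence and a small-ball estimate. The paths behind the second bound are evenly spread over the graph. For such paths the exponent $3/2$ cannot be lowered, see Theorem~\ref{thm:lower}.

The perturbation model in (i) is that of Spielman and Teng~\cite{ST}. For polytopes, Narayanan, Shah and Srivastava~\cite{NSS} used it to bound the diameter of a large set of vertices by a polynomial in $n$, $d$ and $1/\tau$. Diameters of random polytopes are studied in~\cite{BDGHL}. Our paths leave the cells, so we obtain no information on polytope diameters. On the other hand, we treat all vertices and lose only a factor $\log(1/\tau)$.

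Both proofs interpolate between two vertices by random vertices which take some hyperplanes from the first one and the others from the second. The cost of one exchange is then a transport distance between two empirical measures on a line of the arrangement. In setting (ii) the two measures are random samples from the same population, and hypergeometric estimates apply. In setting (i) they are not. We bound their transport distance by the logarithmic energy of their difference, and observe that these energies telescope along the interpolation.

Several ingredients are classical. Estimating a discrepancy by a logarithmic potential goes back to Erd\H os and Tur\'an~\cite{ET}, and our integral formula for the energy is a discrete form of Douglas' formula~\cite{Douglas}. The telescoping step resembles the argument used in correlation rounding~\cite{RT}. For the quantile coupling on a line we refer to~\cite{BL}, and for routings and their load to~\cite{Sinclair}.

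\medskip

The plan of the paper is the following. Section~\ref{sec:prelim} fixes notation and recalls facts on sampling and on cocircuit graphs. Section~\ref{sec:tools} introduces the interpolation and proves the energy inequality. The bounds for the diameter are derived in Section~\ref{sec:diam}, and those for typical distances in Section~\ref{sec:typical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $J+i=J\cup\{i\}$. The symbol $\log$ denotes the natural logarithm. We always assume that $2\le d\le n-2$, so that $n\ge4$ and $3\le\kappa+1\le m$. The circle of length $\pi$ is $\TT=\RR/\pi\ZZ$, and
$$
K(x):=-\log|\sin x|\ge0,\qquad x\in\TT\setminus\{0\}.
$$

\subsection{Sampling without replacement}

Let $R$ be a uniformly random $s$-element subset of $[m]$ and let $l\in[m]$. Hoeffding's inequality~\cite[Theorems 1 and 4]{Hoeffding} gives, for either choice of sign,
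\begin{equation}\label{eq:hoeffding}
\bP\Big[\pm\Big(\frac{|R\cap[l]|}s-\frac lm\Big)\ge x\Big]\le e^{-2sx^2},\qquad x\ge0.
\end{equation}
We also use the central limit theorem of Erd\H os and R\'enyi~\cite{ER}. Let $x_{n,1},\ldots,x_{n,n}$ be uniformly bounded numbers with $\sum_ix_{n,i}=0$ and $\frac1n\sum_ix_{n,i}^2\to\beta>0$. If $B$ is a uniformly random $d$-element subset of $[n]$ and $d/n\to\delta\in(0,1)$, then
\begin{equation}\label{eq:clt}
\frac1{\sqrt n}\sum_{i\in B}x_{n,i}\longrightarrow N\big(0,\beta\delta(1-\delta)\big)\qquad\text{in distribution}.
\end{equation}

\subsection{Cocircuit graphs and their lines}

Let $G$ be the cocircuit graph of a uniform oriented matroid of rank $d+1$ on $[n]$. We need only two standard facts, see~\cite[Chapters 3--5]{OM}; both are evident for vectors in general position. First, each vertex lies on exactly $d$ of the (pseudo)spheres, and each $d$-set $B\subset[n]$ determines a pair of opposite vertices. Second, for each $(d-1)$-set $J$ the vertices lying on all spheres indexed by $J$ form a cycle of length $2m$, on which opposite vertices are $m$ steps apart. These cycles contain all edges of $G$.

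Identifying opposite vertices produces a graph $\overline G$ on the $d$-subsets of $[n]$, whose graph distance we denote by $\varrho$. The sets $J+i$ with $i\notin J$ form a cycle of length $m$ in $\overline G$, called the \textit{line} $J$. A path in $\overline G$ lifts to $G$, and a wrong sign at its end can be corrected in $m$ steps. Hence, if $v,v'$ are vertices of $G$ lying over $B,B'$, then
\begin{equation}\label{eq:lift}
\dist(v,v')\le\varrho(B,B')+m.
\end{equation}

Suppose now that $G$ comes from vectors $a_1,\ldots,a_n$ in general position. We normalize them to be unit vectors, which does not change $G$. For a $d$-set $B$ let $u_B$ be a unit vector orthogonal to all $a_i$ with $i\in B$. For a $(d-1)$-set $J$ and $i\notin J$, write the projection of $a_i$ onto the plane $\{a_j:j\in J\}^\perp$ as $\pm p_i(\cos\theta_i,\sin\theta_i)$ in an orthonormal basis, where $0<p_i\le1$ and $\theta_i\in\TT$. The angles $\theta_i$ are distinct, and their cyclic order is that of the vertices $J+i$ on the line $J$. Moreover,
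\begin{equation}\label{eq:slack}
|\langle a_j,u_{J+i}\rangle|=p_j\,|\sin(\theta_j-\theta_i)|,\qquad i,j\notin J.
\end{equation}

\section{Interpolation and energy}\label{sec:tools}

\subsection{Intermediate vertices}\label{sec:hybrids}

Fix distinct $d$-sets $B,B'$ and put $P=B\setminus B'$, $Q=B'\setminus B$ and $k=|P|=|Q|$. Note that $k\le\kappa$. We consider sets of the form
$$
(B\cap B')\cup P'\cup Q',\qquad P'\subset P,\quad Q'\subset Q.
$$
For $0\le s\le k$ let $\cV_s$ consist of those with $|P'|=k-s$ and $|Q'|=s$. These are vertices of $\overline G$, with $\cV_0=\{B\}$ and $\cV_k=\{B'\}$. For $1\le s\le k$ let $\cJ_s$ consist of those with $|P'|=k-s$ and $|Q'|=s-1$. These are lines. For $J\in\cJ_s$ we put
$$
R_J:=P\setminus J,\qquad T_J:=Q\setminus J,\qquad\text{so that}\qquad|R_J|=s,\qquad|T_J|=t:=k+1-s.
$$

\begin{lemma}\label{lem:uniform}
Let $J$ be uniform on $\cJ_s$. If, given $J$, the index $i$ is uniform on $R_J$, then $J+i$ is uniform on $\cV_{s-1}$. If it is uniform on $T_J$, then $J+i$ is uniform on $\cV_s$.
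\end{lemma}

\begin{proof}
Both laws are invariant under permutations of $P$ and of $Q$, and these act transitively on $\cV_{s-1}$ and on $\cV_s$.
\end{proof}

\subsection{An energy inequality on the circle}

The next lemma bounds a transport cost on a cycle by a logarithmic energy. The cost counts edges of the cycle, whereas the energy depends on the positions of the points.

\begin{lemma}\label{lem:energy}
Let $\theta_1,\ldots,\theta_m\in\TT$ be distinct and listed in cyclic order, with indices taken modulo $m$. Let $c_1,\ldots,c_m\in[-b,b]$ have sum zero. Put
$$
\lambda_i:=\max_{j\ne i}K(\theta_i-\theta_j),\qquad N:=\frac32\sum_i(2+\lambda_i),\qquad
W:=\sum_{i\ne j}c_ic_jK(\theta_i-\theta_j)+2\sum_ic_i^2\lambda_i,
$$
where the double sum runs over ordered pairs. Then $W\ge0$. If $F_1,\ldots,F_m$ satisfy $|F_i-F_{i+1}|\le1$ for all $i$, then
$$
\Big|\sum_ic_iF_i\Big|\le\sqrt{mNW}+\frac{bN}2.
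$$
\end{lemma}

\begin{proof}
\textsc{Step 1.} We first bound an integral over arcs by $W$. On the set of arcs $A=(\alpha,\alpha+y]$ with $\alpha\in\TT$ and $0<y<\pi/2$ consider the measure $\mu(\mathrm dA)=\mathrm d\alpha\dd y/\sin^2y$. For two points at distance $x\in(0,\pi/2]$, the arcs containing both have measure
$$
\int_x^{\pi/2}\frac{y-x}{\sin^2y}\dd y=\int_x^{\pi/2}\cot y\dd y=K(x).
$$
Write $\nu(A)=\sum_{i:\theta_i\in A}c_i$, and let $\cA$ be the set of arcs containing at least two of the points. An arc in $\cA$ which contains $\theta_i$ also contains $\theta_{i-1}$ or $\theta_{i+1}$. These arcs thus have measure at most $2\lambda_i$. Expanding the square, we obtain
\begin{equation}\label{eq:douglas}
\int_\cA\nu(A)^2\,\mu(\mathrm dA)=\sum_{i\ne j}c_ic_jK(\theta_i-\theta_j)+\sum_ic_i^2\,\mu\{A\in\cA:\theta_i\in A\}\le W.
\end{equation}
In particular, $W\ge0$.

\medskip\noindent
\textsc{Step 2.} Let $D$ be the right-continuous step function on $\TT$ with jump $c_i$ at $\theta_i$ and with integral zero. Denote its value on $[\theta_i,\theta_{i+1})$ by $D_i$. Since $c_i=D_i-D_{i-1}$, summation by parts gives
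\begin{equation}\label{eq:parts}
\Big|\sum_ic_iF_i\Big|=\Big|\sum_iD_i(F_i-F_{i+1})\Big|\le\sum_i|D_i|.
\end{equation}
Fix $i$, let $\gamma\in(0,\pi)$ be the length of $[\theta_i,\theta_{i+1})$, and put $N_i=\lceil\log_2(\pi/\gamma)\rceil$. From $\gamma\ge\sin\gamma\ge e^{-\lambda_i}$ we get
\begin{equation}\label{eq:Ni}
N_i\le1+\log_2\pi+\frac{\lambda_i}{\log2}\le\frac32(2+\lambda_i).
\end{equation}
Let $y_h=\pi2^{-h}$, and let $M_h$ be the mean of $D$ over $[\theta_i,\theta_i+y_h)$. Then $M_0=0$ and $M_{N_i}=D_i$. For $h\ge1$,
$$
M_{h-1}-M_h=\frac1{2y_h^2}\iint_{S_h}\big(D(\beta)-D(\alpha)\big)\dd\alpha\dd\beta,\qquad
S_h:=[\theta_i,\theta_i+y_h)\times[\theta_i+y_h,\theta_i+2y_h).
$$
For almost every $(\alpha,\beta)\in S_h$ there is a unique shorter arc $A$ with these endpoints. An arc outside $\cA$ contains at most one of the points, so
$$
|D(\beta)-D(\alpha)|=|\nu(A)|\le b+|\nu(A)|\mathbf 1_\cA(A).
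$$
The square $S_h$ has area $y_h^2$, and $\sin^2(\beta-\alpha)\le4y_h^2$ on it. The Cauchy--Schwarz inequality therefore yields
$$
|M_{h-1}-M_h|\le\frac b2+\sqrt{W_h},\qquad
W_h:=\iint_{S_h}\frac{\nu(A)^2\mathbf 1_\cA(A)}{\sin^2(\beta-\alpha)}\dd\alpha\dd\beta.
$$
The squares $S_h$ are disjoint. On their union the map $(\alpha,\beta)\mapsto A$ is injective and carries $\mathrm d\alpha\dd\beta/\sin^2(\beta-\alpha)$ to a restriction of $\mu$. Hence $\sum_hW_h\le W$ by~\eqref{eq:douglas}. Summing over $h=1,\ldots,N_i$ gives
$$
|D_i|\le\sqrt{N_iW}+\frac{bN_i}2.
$$
We insert this into~\eqref{eq:parts}. By~\eqref{eq:Ni} we have $\sum_iN_i\le N$ and thus $\sum_i\sqrt{N_i}\le\sqrt{mN}$, which finishes the proof.
\end{proof}

\section{Bounds for the diameter}\label{sec:diam}

\subsection{A deterministic bound}

Let $a_1,\ldots,a_n\in\RR^{d+1}$ be unit vectors in general position. For a line $J$ and $j\notin J$ put
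$$
\eps_J(j):=\min_{i\notin J+j}|\langle a_j,u_{J+i}\rangle|\in(0,1].
$$
This is the least distance from the $j$-th hyperplane to a vertex of the line which does not lie on it. We define the \textit{separation parameter} of the arrangement as
\begin{equation}\label{eq:L}
L:=2+\max_J\ \max_H\ \frac1{\kappa+1}\sum_{j\in H}\log\frac1{\eps_J(j)},
\end{equation}
where $J$ runs over all lines and $H$ over the $(\kappa+1)$-element subsets of $[n]\setminus J$.

\begin{theorem}\label{thm:det}
Let $G$ be the cocircuit graph of $n$ unit vectors in general position in $\RR^{d+1}$, with separation parameter $L$. Then
$$
\diam G\le7\,L\,m\sqrt\kappa\,\log_2\kappa.
$$
\end{theorem}

\begin{remark}
If every vertex has distance at least $\eps$ from every hyperplane not containing it, then $L\le2+\log(1/\eps)$. The averaging in~\eqref{eq:L} is nevertheless essential for our application. For random vectors, a union bound over all vertices gives only an exponentially small $\eps$, while $L$ turns out to be logarithmic.
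\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $\Lambda=(\kappa+1)L$. For every line $J$, definition~\eqref{eq:L} implies
\begin{equation}\label{eq:sums}
\sum_{j\in H}\log\frac1{\eps_J(j)}\le\Lambda\quad\text{if }|H|\le\kappa+1,\qquad\text{and}\qquad
\sum_{j\notin J}\Big(2+\log\frac1{\eps_J(j)}\Big)\le mL.
\end{equation}
The second inequality follows by averaging over all $H$ of size $\kappa+1$.

Fix distinct $d$-sets $B,B'$ and use the notation of Section~\ref{sec:hybrids}. Let $f_s$ be the mean of $\varrho(B,\cdot)$ over $\cV_s$. Then
\begin{equation}\label{eq:total}
\varrho(B,B')=\sum_{s=1}^k(f_s-f_{s-1}).
\end{equation}

\noindent
\textsc{Step 1.} We estimate one summand by an energy. For $J\in\cJ_s$ and $i\notin J$, let $c_i=1/t$ if $i\in T_J$, let $c_i=-1/s$ if $i\in R_J$, and let $c_i=0$ otherwise. These weights have sum zero and absolute value at most $1/w_s$, where $w_s:=\min\{s,t\}$. Denoting the mean over $J\in\cJ_s$ by $\bE_s$, Lemma~\ref{lem:uniform} gives
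\begin{equation}\label{eq:increment}
f_s-f_{s-1}=\bE_s\sum_{i\notin J}c_i\,\varrho(B,J+i).
\end{equation}
We apply Lemma~\ref{lem:energy} to the angles $\theta_i$ of the line $J$, with $F_i=\varrho(B,J+i)$, and write $W_J$ for the quantity $W$. By~\eqref{eq:slack} we have $\lambda_j\le\log(1/\eps_J(j))$, so $N\le\frac32mL$ by~\eqref{eq:sums}. Together with Jensen's inequality this shows that
\begin{equation}\label{eq:onestep}
f_s-f_{s-1}\le m\sqrt{\tfrac32L\,e_s}+\frac{3mL}{4w_s},\qquad\text{where }e_s:=\bE_sW_J\ge0.
\end{equation}

\noindent
\textsc{Step 2.} Next we show that the energies telescope. For $1\le s\le k-1$ and $C\in\cV_s$ define
$$
\Psi(C):=\frac1{k-s}\sum_{j\in Q\setminus C}\log|\langle a_j,u_C\rangle|-\frac1s\sum_{j\in P\setminus C}\log|\langle a_j,u_C\rangle|,
$$
and let $\Psi_s$ be the mean of $\Psi$ over $\cV_s$. If $J$ is any line through $C$, then $\eps_J(j)\le|\langle a_j,u_C\rangle|\le1$ for $j\notin C$. Hence~\eqref{eq:sums} gives
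\begin{equation}\label{eq:range}
-\frac\Lambda{k-s}\le\Psi_s\le\frac\Lambda s.
\end{equation}

Let $2\le s\le k-1$ and $J\in\cJ_s$, and abbreviate $R=R_J$ and $T=T_J$. Denote by $K_{RR}$, $K_{TT}$ and $K_{RT}$ the means of $K(\theta_i-\theta_j)$ over the pairs with $i\ne j$ in $R\times R$, $T\times T$ and $R\times T$, respectively. Put $\zeta=\frac1t\sum_{j\in T}\log p_j-\frac1s\sum_{i\in R}\log p_i$. From~\eqref{eq:slack} we obtain
$$
\frac1s\sum_{i\in R}\Psi(J+i)=\zeta-K_{RT}+K_{RR},\qquad
\frac1t\sum_{j\in T}\Psi(J+j)=\zeta-K_{TT}+K_{RT}.
$$
The term $\zeta$ cancels in the difference, and Lemma~\ref{lem:uniform} yields
$$
\Psi_{s-1}-\Psi_s=\bE_s\big[K_{RR}+K_{TT}-2K_{RT}\big].
$$
On the other hand, since $K\ge0$,
$$
\sum_{i\ne j}c_ic_jK(\theta_i-\theta_j)=\frac{s-1}sK_{RR}+\frac{t-1}tK_{TT}-2K_{RT}\le K_{RR}+K_{TT}-2K_{RT}.
$$
Only $k+1\le\kappa+1$ of the weights are non-zero, so $\sum_ic_i^2\lambda_i\le\Lambda/w_s^2$. Altogether,
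$$
e_s\le\Psi_{s-1}-\Psi_s+\frac{2\Lambda}{w_s^2},\qquad2\le s\le k-1.
$$
Let $h$ be an integer with $1\le h<k/2$. The condition $w_s>h$ means $h+1\le s\le k-h$. Summing over these $s$ and using~\eqref{eq:range}, we arrive at
\begin{equation}\label{eq:telescope}
\sum_{s:\,w_s>h}e_s\le\Psi_h-\Psi_{k-h}+4\Lambda\sum_{w>h}\frac1{w^2}\le\frac{6\Lambda}h.
\end{equation}

\noindent
\textsc{Step 3.} Finally we sum over $s$. At most $2h$ indices satisfy $h<w_s\le2h$. By~\eqref{eq:onestep}, \eqref{eq:telescope} and the Cauchy--Schwarz inequality, their contribution to~\eqref{eq:total} is at most
$$
m\sqrt{\tfrac32L}\,\sqrt{2h\cdot\frac{6\Lambda}h}+\frac32mL
=mL\Big(\sqrt{18(\kappa+1)}+\frac32\Big)\le6.26\,mL\sqrt\kappa,
$$
where we used $\kappa\ge2$. Let $h$ run through those of the numbers $1,2,4,\ldots$ which are smaller than $k/2$. There are at most $\log_2\kappa$ of them, and they cover all $s$ with $w_s\ge2$. The remaining indices are $s=1$ and $s=k$. By~\eqref{eq:increment}, each contributes at most $m/2$, since any two vertices of a line are within that distance. With~\eqref{eq:lift} we conclude that
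$$
\diam G\le2m+6.26\,mL\sqrt\kappa\,\log_2\kappa.
$$
As $L\ge2$ and $\kappa\ge2$, we have $2m\le0.71\,mL\sqrt\kappa\log_2\kappa$, and the theorem follows.
\end{proof}

\subsection{Independent random vectors}

The vectors in the next theorem need not be identically distributed or symmetric.

\begin{theorem}\label{thm:random}
Let $a_1,\ldots,a_n$ be independent random unit vectors in $\RR^{d+1}$. Assume that for some $\sigma\in(0,1]$,
\begin{equation}\label{eq:smallball}
\bP\big[|\langle a_j,u\rangle|\le x\big]\le\frac x\sigma\qquad\text{for all $j\in[n]$, all unit vectors $u$ and all $x>0$}.
\end{equation}
Then the vectors are almost surely in general position, and for every $y\ge0$,
$$
\bP\Big[\diam G>7m\sqrt\kappa\,\log_2\kappa\,\Big(21\log\frac n\sigma+6y\Big)\Big]\le e^{-(\kappa+1)y}.
$$
In particular, $\bE\diam G\le161\,m\sqrt\kappa\,\log_2\kappa\,\log(n/\sigma)$.
\end{theorem}

\begin{proof}
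By~\eqref{eq:smallball}, each $a_j$ lies in a given linear hyperplane with probability zero. Together with independence this gives general position. It also follows from~\eqref{eq:smallball} that, for each unit vector $u$,
\begin{equation}\label{eq:moment}
\bE|\langle a_j,u\rangle|^{-1/2}\le\int_0^\infty\min\Big\{1,\frac1{\sigma v^2}\Big\}\dd v=\frac2{\sqrt\sigma}.
\end{equation}

Fix $J$ and $H$ as in~\eqref{eq:L}, and a map $\iota:H\to[n]\setminus J$ without fixed points. Put $Z_j=|\langle a_j,u_{J+\iota(j)}\rangle|$ for $j\in H$. Consider the graph on $H$ in which $j$ is joined to $\iota(j)$ whenever $\iota(j)\in H$. Each of its subgraphs has at most as many edges as vertices, and hence a vertex of degree at most two. Thus $H$ can be split into three sets $H_1,H_2,H_3$ with $\iota(H_r)\cap H_r=\emptyset$.

Conditionally on the vectors $a_i$ with $i\notin H_r$, the vectors $\pm u_{J+\iota(j)}$, $j\in H_r$, are fixed, and the variables $Z_j$, $j\in H_r$, are independent. By H\"older's inequality and~\eqref{eq:moment},
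$$
\bE\prod_{j\in H}Z_j^{-1/6}\le\prod_{r=1}^3\Big(\bE\prod_{j\in H_r}Z_j^{-1/2}\Big)^{1/3}\le\Big(\frac4\sigma\Big)^{(\kappa+1)/6}.
$$
If $L>2+x$, then $\prod_{j\in H}Z_j^{-1/6}>e^{(\kappa+1)x/6}$ for some $J$, $H$ and $\iota$. There are $\binom n{d-1}=\binom n{n-d+1}\le n^{\kappa+1}$ choices for $J$, and at most $n^{\kappa+1}$ choices for each of $H$ and $\iota$. Markov's inequality and a union bound give
$$
\bP[L>2+x]\le\Big(\frac{4n^{18}e^{-x}}\sigma\Big)^{(\kappa+1)/6}.
$$
We take $x=\log(4n^{18}/\sigma)+6y$. Since $2+\log4\le3\log n$, this shows that
$$
\bP\Big[L>21\log\frac n\sigma+6y\Big]\le e^{-(\kappa+1)y}.
$$
Integration gives $\bE L\le21\log(n/\sigma)+6/(\kappa+1)\le23\log(n/\sigma)$. Both assertions now follow from Theorem~\ref{thm:det}.
\end{proof}

\subsection{Application to smoothed arrangements}

We now specialize to Gaussian perturbations. The choice $z_1=\ldots=z_n=0$ below gives the isotropic random conical tessellation.

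\begin{corollary}\label{cor:smoothed}
Let $z_1,\ldots,z_n\in\RR^{d+1}$ have norm at most $1$, let $g_1,\ldots,g_n$ be independent standard Gaussian vectors, and let $\tau\in(0,1]$. The cocircuit graph $G$ of the vectors $z_i+\tau g_i$ satisfies
$$
\diam G\le336\,m\sqrt\kappa\,\log_2\kappa\,\log\frac n\tau
$$
with probability at least $1-n^{-\kappa}$. If moreover $n=n(d)$ and $\tau=\tau(d)$ satisfy
$$
\frac dn\to\delta\in(0,1)\quad\text{and}\quad\log\frac1\tau=o\Big(\frac{\sqrt d}{\log d}\Big),\qquad\text{as }d\to\infty,
$$
then for every $\eta>0$,
$$
\limsup_{d\to\infty}\frac{\log d}{d^{3/2}}\log\bP\big[\diam G\ge\eta d^2\big]<0.
$$
\end{corollary}

\begin{proof}
Fix $j$ and a unit vector $u$, and write $z_j+\tau g_j=\xi u+w$ with $w\perp u$. Then $\xi$ and $w$ are independent, $\xi$ has density at most $1/(\sqrt{2\pi}\tau)$, and $\bE\|w\|\le\sqrt{d+1}$. For $x\le1/2$, the inequality $|\xi|\le x\|z_j+\tau g_j\|$ implies $|\xi|\le2x\|w\|/\sqrt3$. This event has probability at most
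$$
\frac{4x}{\sqrt{6\pi}\,\tau}\,\bE\|w\|\le\frac{x\sqrt{d+1}}\tau.
$$
The normalized vectors therefore satisfy~\eqref{eq:smallball} with $\sigma=\tau/(2\sqrt{d+1})$, the case $x>1/2$ being trivial. Since $2\sqrt{d+1}\le n$, we have $\log(n/\sigma)\le2\log(n/\tau)$.

The first claim is Theorem~\ref{thm:random} with $y=\log n$. For the second, note that $m$ and $\kappa$ are both of order $d$. We apply the theorem with $y=c\sqrt d/\log d$. If $c=c(\eta,\delta)>0$ is small enough, the threshold in the theorem is below $\eta d^2$ for all large $d$, while $(\kappa+1)y$ is of order $d^{3/2}/\log d$.
\end{proof}

\section{Bounds for typical distances}\label{sec:typical}

In this section the oriented matroid is fixed and need not be realizable, and the randomness lies in the endpoints. By a \textit{routing} we mean a random finite walk in $\overline G$ whose two endpoints are independent and uniformly distributed. Its \textit{load} is $\binom nd$ times the largest expected number of visits to a single vertex. The load is always at least $1$.

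\subsection{A sub-Gaussian upper bound}

\begin{theorem}\label{thm:typical}
Let $v,v'$ be independent uniformly distributed vertices of the cocircuit graph of a uniform oriented matroid of rank $d+1$ on $n$ elements. Then $\bE\dist(v,v')\le6m\sqrt\kappa$ and
\begin{equation}\label{eq:tail}
\bP\big[\dist(v,v')>2m+4ym\sqrt\kappa\,\big]\le3e^{-y^2},\qquad y\ge0.
\end{equation}
In particular, along any sequence of such oriented matroids with $\kappa\to\infty$, and for every $\eta>0$,
$$
\limsup\frac1\kappa\log\bP\big[\dist(v,v')>\eta m\kappa\big]\le-\frac{\eta^2}{16}.
$$
Furthermore, there is a routing with expected length at most $6m\sqrt\kappa$ and load at most $1+m\kappa$.
\end{theorem}

\begin{proof}
Let $B,B'$ be the $d$-sets of $v,v'$. We condition throughout on $k=|B\setminus B'|$ and may assume $k\ge1$. Before sampling, we delete one edge from each line and number the vertices of the remaining path by $1,\ldots,m$. For each line $J$ this identifies $[n]\setminus J$ with $[m]$.

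We construct vertices $B=C_0,C_1,\ldots,C_k=B'$ such that, given $(B,B')$, the vertex $C_s$ is uniform on $\cV_s$. Given $C_{s-1}$, choose $i$ uniformly from $C_{s-1}\cap P$ and put $J=C_{s-1}\setminus\{i\}$. Given $(B,B')$, the line $J$ is then uniform on $\cJ_s$, and given also $J$, the index $i$ is uniform on $R_J$. If $i$ is the $h$-th element of $R_J$, choose $\xi$ uniformly from $((h-1)/s,h/s]$. Then $\xi$ is uniform on $(0,1]$ and independent of $(B,B',J)$. Let $j$ be the $\lceil t\xi\rceil$-th element of $T_J$ and put $C_s=J+j$. This vertex is uniform on $\cV_s$ by Lemma~\ref{lem:uniform}. We walk from $C_{s-1}$ to $C_s$ along the line $J$, avoiding the deleted edge.

Let $q,q'\in[m]$ be the numbers assigned to $i$ and $j$. Let $mY_s$ and $mY_s'$ be their distances from the interval $[m\xi,m\xi+1]$. The $s$-th part of the walk has length
$$
|q-q'|\le1+m(Y_s+Y_s').
$$
The law of $(B,B',J)$ is invariant under permutations of $[n]$. Consequently, given only $J$ and $\xi$, the set $R_J$ is a uniform $s$-element subset of $[m]$. Let $x\ge0$.
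\begin{itemize}
\item If $q>m\xi+1+mx$, put $l=\lceil m(\xi+x)\rceil<q$. Then $|R_J\cap[l]|\le h-1<s\xi\le s(l/m-x)$.
\item If $q<m\xi-mx$, put $l=\lfloor m(\xi-x)\rfloor\ge q$. Then $|R_J\cap[l]|\ge h\ge s\xi\ge s(l/m+x)$.
\end{itemize}
By~\eqref{eq:hoeffding} it follows that $\bP[Y_s>x]\le2e^{-2sx^2}$, whence
$$
\bE\exp(sY_s^2)\le1+\int_1^\infty\frac2{z^2}\dd z=3.
$$
The same argument for $T_J$ gives $\bE\exp(tY_s'^2)\le3$, where $t=k+1-s$.

Now put $\omega=2\sum_{s=1}^ks^{-1/2}\le4\sqrt k$ and $Z=\omega^{-1}\sum_{s=1}^k(Y_s+Y_s')$. The variable $Z$ is a convex combination of the variables $\sqrt s\,Y_s$ and $\sqrt{k+1-s}\,Y_s'$. By convexity, $\bE\exp(Z^2)\le3$; no independence between the steps is needed. Since $k\le\kappa<m$, the walk has length at most $m+4m\sqrt\kappa\,Z$. Markov's inequality and~\eqref{eq:lift} give~\eqref{eq:tail}, and the choice $y=(\eta\kappa-2)/(4\sqrt\kappa)$ gives the limit statement. By Jensen's inequality $\bE Z\le\sqrt{\log3}$. The bounds for the expectations follow, because $2m+4m\sqrt{\kappa\log3}\le6m\sqrt\kappa$.

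It remains to bound the load. In each of the at most $\kappa$ parts of the walk, the line $J$ is uniform among all $\binom n{d-1}=\frac dm\binom nd$ lines. A given vertex lies on $d$ lines and is visited at most once per part. Counting also the starting point, the expected number of visits is at most $(1+m\kappa)/\binom nd$.
\end{proof}

\subsection{Optimality for routings with small load}

Our last result shows that a linear bound, even for typical pairs, cannot be obtained from evenly spread paths. In proportional dimension, the routing of Theorem~\ref{thm:typical} is best possible among those with polynomial load, up to a logarithmic factor.

\begin{theorem}\label{thm:lower}
Consider the arrangement given by $a_i=(1,i,\ldots,i^d)$, $i\in[n]$, where $n=n(d)$ satisfies $d/n\to\delta\in(0,1)$. For any sequence of routings with loads $\Gamma_d$ and lengths $\ell_d$,
$$
\liminf_{d\to\infty}\frac{\log(n\Gamma_d)}{n^{3/2}}\,\bE\ell_d\ge\frac{\sqrt{\delta(1-\delta)}\,\log(1/\delta)}{2\pi^{3/2}}.
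$$
\end{theorem}

\begin{proof}
Identify $\RR^{d+1}$ with the polynomials of degree at most $d$. The vertex $J+i$ corresponds to $(x-i)\prod_{j\in J}(x-j)$, so the line $J$ carries the natural cyclic order of $[n]\setminus J$. Hence a step from a vertex $C$ replaces some $i\in C$ by the next element of $\ZZ/n\ZZ$ outside $C$, in one of the two directions.

Put $\Phi(C)=\sum_{i\in C}\cos(2\pi i/n)$ and $r=\lceil\log(2n\Gamma_d)/\log(n/d)\rceil$. Call $C$ exceptional if it contains $r$ cyclically consecutive elements. A step from a non-exceptional vertex changes $\Phi$ by at most $2\pi r/n$, and every step changes $\Phi$ by at most $2$. The proportion of exceptional vertices is at most $n(d/n)^r\le1/(2\Gamma_d)$, so the expected number of visits to them is at most $1/2$. For the endpoints $B,B'$ of the routing this gives
$$
\bE|\Phi(B)-\Phi(B')|\le\frac{2\pi r}n\,\bE\ell_d+1.
$$
The variable $\Phi(B')$ is centred and independent of $B$, so the left-hand side is at least $\bE|\Phi(B)|$. By~\eqref{eq:clt} with $\beta=1/2$ and Fatou's lemma,
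$$
\liminf_{d\to\infty}\frac{\bE|\Phi(B)|}{\sqrt n}\ge\sqrt{\frac{\delta(1-\delta)}\pi}.
$$
The claim follows because $r/\log(n\Gamma_d)\to1/\log(1/\delta)$.
\end{proof}

\end{document}
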